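\documentclass{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A Counting Argument Shows that\\ Domination-Avoiding Agents Cannot Collude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Nisan and Zerah recently proved that Domination-Avoiding learning agents, in any finite game, almost never play strategies that are removed by iterated elimination of purely dominated strategies. They deduced that such agents do not collude in a Bertrand duopoly with Logit demand. We give simpler, self-contained proofs of both results, with the same hypotheses and constants. The first follows from a counting inequality that holds for every sequence of plays. The second follows from one inequality showing that it pays to move a price less than halfway to the equilibrium.
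\end{abstract}

\section{Introduction}

Many prices are now set by learning algorithms, and such algorithms can behave unexpectedly when they meet in a market. In the simulations of \cite{CCDP20}, independent Q-learning sellers in a Bertrand duopoly with Logit demand settled well above the competitive price. Similar behavior is reported in \cite{FGK24} for sellers based on LLMs. So which learners can be trusted not to do this, and why?

One answer goes through iterated elimination of dominated strategies. Milgrom and Roberts \cite{MR90,MR91} showed that adaptive learners end up among the strategies that survive this process, and applied this to Bertrand markets with Logit demand. A result of the same type is proved in \cite{BDO24} for the Mean-Based learners of \cite{BMS18}, and the current version of that paper covers Logit demand as well. Nisan and Zerah \cite{NZ26} reached a much wider class of learners, which they call Domination-Avoiding. It includes Mean-Based learners, swap-regret minimizers and their contextual variants.

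We give simpler proofs of the main theorem of \cite{NZ26} and of its no-collusion corollary. The definitions and the theorem statements are theirs, and we use none of their lemmas. We do not revisit their collusive example for external regret, or their proofs that particular algorithms belong to the class.

\subsection*{Domination-Avoiding Agents}

At each time $t=1,2,\dots$ an agent picks an action $a^t$ from a finite set $A$, and an adversary picks a reward function $r^t$ on $A$. In a repeated game the adversary of player $i$ consists of the other agents, and $r_i^t(b)=u_i(b,a_{-i}^t)$. We write $t\sim U(1\dots T)$ for a uniformly random time. All probabilities also include the randomness of the agents and of the adversary.

\begin{definition}[$\delta$-Empirical Domination \cite{NZ26}]
An action $b$ is \emph{$\delta$-dominated up to time $t$} if some action $b'$ satisfies
\[
\bigl|\{1\le s\le t \mid r^s(b)\ge r^s(b')\}\bigr|\le\delta t .
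\]
\end{definition}

\begin{definition}[Domination-Avoiding \cite{NZ26}]\label{def:da}
An agent is \emph{Domination-Avoiding} (DA) if each adversary and each $\eta>0$ admit a $\delta>0$ for which
\[
\Pr_{t\sim U(1\dots T)}[a^t\text{ is $\delta$-dominated up to time }t]\le\eta
\quad\text{for all large enough }T .
\]
\end{definition}

The main theorem concerns Iterated Elimination of Strictly Purely Dominated Strategies (IESPDS), which we recall in Section~\ref{sec:prelim} together with the market model.

\begin{theorem}[{\cite[Theorem 2]{NZ26}}]\label{thm:main}
Let $n$ DA agents repeatedly play a finite $n$-player game. If IESPDS removes the action $b$ of player $i$, then
\[
\lim_{T\to\infty}\ \Pr_{t\sim U(1\dots T)}[a_i^t=b]=0 .
\]
\end{theorem}

\begin{corollary}[{\cite[Corollary 3]{NZ26}}]\label{cor:main}
Let two DA agents repeatedly play a symmetric Bertrand Logit duopoly on a finite $\epsilon$-dense price grid whose range contains the competitive price $p^*$. Then the price $p_i^t$ of each player $i$ satisfies
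\[
\lim_{T\to\infty}\ \Pr_{t\sim U(1\dots T)}\bigl[\,|p_i^t-p^*|\le2\epsilon\,\bigr]=1 .
\]
\end{corollary}

The only earlier proof of these statements that we know of is the one in \cite{NZ26}. We simplify both of its parts.

\paragraph{Learning} The proof in \cite{NZ26} recasts the DA property in terms of upper time averages, and introduces the sets of actions that are played with positive upper frequency. It shows by contradiction, using Markov's inequality and a second averaging over time, that these sets contain no dominated action. It then compares them with the IESPDS sets by induction. We keep the induction on elimination rounds, which is standard (see \cite{MR91,MS16}), and replace the rest by a deterministic count. The idea is that $N$ exceptional time steps can protect an action from being $\delta$-dominated only until time $N/\delta$, wherever those steps fall.

\paragraph{Pricing} The proof in \cite{NZ26} defines two threshold functions and bounds the distance between their fixed points. It proves one domination lemma for high prices and another for low prices, and runs two elimination cascades. We also compare neighboring grid prices (as does \cite[Appendix B]{ACKRZ24}), starting from the same cross-multiplication as \cite{NZ26}. We then compare directly with the equilibrium equation and apply $e^{-h}\ge1-h$. This treats both directions at once, needs no thresholds, and explains the constant $2$. In place of the cascades we look at an extreme surviving price, in the spirit of \cite{MR90}.

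\section{Preliminaries and Notations}\label{sec:prelim}

\subsection{The Bertrand Logit Duopoly Model}

The market has a marginal cost $c\ge0$, a price sensitivity $\mu>0$, and an outside option of strength $\alpha\ge0$. A seller who charges $x$ while the rival charges $y$ earns
\[
u(x,y)=\frac{x-c}{1+e^{\mu(x-y)}+\alpha e^{\mu x}} .
\]

\paragraph{The Competitive Price:} The Nash price $p^*$ of the continuous game is the solution of
\begin{equation}\label{eq:nash}
\mu(p^*-c)=1+\frac1{1+\alpha e^{\mu p^*}} .
\end{equation}
The solution is unique, since the left side increases in $p^*$ and the right side does not. This equation is all that we use about $p^*$.

\paragraph{Finite Price Grid:} Both sellers choose from a finite set $\mathcal P$ of prices. It is \emph{$\epsilon$-dense} if consecutive prices differ by at most $\epsilon$, and its \emph{range contains $p^*$} if $\min\mathcal P\le p^*\le\max\mathcal P$.

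\subsection{Iterated Elimination of Strictly Purely Dominated Strategies}

Consider a finite game with action sets $A_i$ and utilities $u_i$. We say that $b'$ \emph{dominates $b$ on} a set $X$ of opponent profiles if $u_i(b',x)>u_i(b,x)$ for all $x\in X$. This relation is transitive, and it continues to hold when $X$ shrinks.

\begin{definition}[IESPDS]
Put $S_i^0=A_i$. Obtain $S_i^{k+1}$ from $S_i^k$ by deleting every action that is dominated on $S_{-i}^k=\prod_{j\ne i}S_j^k$ by a member of $S_i^k$. An action \emph{survives} if it lies in every $S_i^k$, and is \emph{removed} otherwise. We write $S^k=\prod_iS_i^k$.
\end{definition}

\section{Convergence to Iteratively Undominated Strategies}\label{sec:conv}

Fix any sequence of action profiles $a^1,a^2,\dots$, and define two counts:
\begin{align*}
N_k(T)&=\bigl|\{t\le T\mid a^t\notin S^k\}\bigr|,\\
D_\delta(T)&=\bigl|\{t\le T\mid \text{for some $i$, $a_i^t$ is $\delta$-dominated up to time $t$}\}\bigr| .
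\end{align*}
The following lemma assumes nothing about how the sequence was produced.

\begin{lemma}[Counting]\label{lem:count}
For all $k\ge0$, $T\ge1$ and $\delta>0$,
\[
N_{k+1}(T)\le\frac{N_k(T)}{\delta}+D_\delta(T).
\]
\end{lemma}

The first term pays for the times before $N_k(T)/\delta$, and the second pays for the later ones. Taking expectations carries the bound $\mathbb E N_k(T)=o(T)$ from $k$ to $k+1$, which gives Theorem~\ref{thm:main}. Both proofs are in Appendix~\ref{app:general}.

\paragraph{Application to Bertrand Logit Pricing} It remains to locate the surviving prices. The next lemma is the only place where the form of the demand matters.

\begin{lemma}[Halfway Steps]\label{lem:half}
Let $p+h$ lie strictly between $p$ and $(p+p^*)/2$. Then $u(p+h,y)>u(p,y)$ for every $y$ with $|y-p^*|\le|p-p^*|$.
\end{lemma}

At distance more than $2\epsilon$ from $p^*$, one grid step covers less than half the way. Applying the lemma to the surviving price farthest from $p^*$ gives the following theorem.

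\begin{theorem}[{\cite[Theorem 5]{NZ26}}]\label{thm:logit}
In a symmetric Bertrand Logit duopoly on a finite $\epsilon$-dense grid whose range contains $p^*$, every price $p$ that survives IESPDS satisfies $|p-p^*|\le2\epsilon$.
\end{theorem}

Corollary~\ref{cor:main} is immediate from Theorems~\ref{thm:main} and~\ref{thm:logit}. The proofs for this application are in Appendix~\ref{app:logit}.

\section{Conclusion and Future Work}

The no-collusion theorem for DA agents reduces to one count and one exponential inequality. The count also gives a finite-time statement. If elimination ends after $K\ge1$ rounds, then iterating Lemma~\ref{lem:count} from $N_0(T)=0$ gives
\[
N_K(T)\le\bigl(1+\delta^{-1}+\dots+\delta^{-(K-1)}\bigr)\,D_\delta(T)
\]
for every sequence of plays. In particular, if for some $\delta>0$ the agents play $\delta$-dominated actions only finitely often, then they play removed actions only finitely often. The factor is exponential in $K$, and exponentially slow elimination is known to occur for standard no-regret algorithms in some games \cite{WXY21}. It would be interesting to know which DA agents avoid such a slowdown in the Logit market.

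\begin{thebibliography}{10}

\bibitem{CCDP20}
E.~Calvano, G.~Calzolari, V.~Denicol\`o, and S.~Pastorello.
Artificial intelligence, algorithmic pricing, and collusion.
\emph{American Economic Review}, 110(10):3267--3297, 2020.

\bibitem{FGK24}
S.~Fish, Y.~A. Gonczarowski, and R.~I. Shorrer.
Algorithmic collusion by large language models.
arXiv:2404.00806, 2024.

\bibitem{MR90}
P.~Milgrom and J.~Roberts.
Rationalizability, learning, and equilibrium in games with strategic complementarities.
\emph{Econometrica}, 58(6):1255--1277, 1990.

\bibitem{MR91}
P.~Milgrom and J.~Roberts.
Adaptive and sophisticated learning in normal form games.
\emph{Games and Economic Behavior}, 3(1):82--100, 1991.

\bibitem{BDO24}
M.~Bichler, J.~Durmann, and M.~Oberlechner.
Online optimization algorithms in repeated price competition: Equilibrium learning and algorithmic collusion.
arXiv:2412.15707.

\bibitem{BMS18}
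M.~Braverman, J.~Mao, J.~Schneider, and S.~M. Weinberg.
Selling to a no-regret buyer.
In \emph{ACM Conference on Economics and Computation}, 2018.

\bibitem{NZ26}
N.~Nisan and E.~Zerah.
Domination-avoiding learning agents cannot collude.
arXiv:2606.01275, 2026.

\bibitem{MS16}
P.~Mertikopoulos and W.~H. Sandholm.
Learning in games via reinforcement and regularization.
\emph{Mathematics of Operations Research}, 41(4):1297--1324, 2016.

\bibitem{ACKRZ24}
E.~R. Arunachaleswaran, N.~Collina, S.~Kannan, A.~Roth, and J.~Ziani.
Algorithmic collusion without threats.
arXiv:2409.03956, 2024.

\bibitem{WXY21}
J.~Wu, H.~Xu, and F.~Yao.
Uncoupled bandit learning towards rationalizability: Benchmarks, barriers, and algorithms.
arXiv:2111.05486, 2021.

\end{thebibliography}

\appendix

\section{Deferred Proofs from Section \ref{sec:conv}}

\subsection{General Convergence to IESPDS}\label{app:general}

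\begin{proof}[Proof of Lemma~\ref{lem:count}]
At most $N_k(T)/\delta$ times $t$ satisfy $t<N_k(T)/\delta$. Consider any other time $t\le T$ with $a^t\notin S^{k+1}$. Some $b=a_i^t$ lies outside $S_i^{k+1}$, so some $b'$ dominates $b$ on a set $S_{-i}^j\supseteq S_{-i}^k$ with $j\le k$. Thus $r_i^s(b)\ge r_i^s(b')$ is possible only when $a^s\notin S^k$, which happens for at most $N_k(T)\le\delta t$ times $s\le t$. Hence $b$ is $\delta$-dominated up to time $t$, and $t$ is counted by $D_\delta(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f_k(T)=\mathbb E N_k(T)/T=\Pr_{t\sim U(1\dots T)}[a^t\notin S^k]$. Since $b\notin S_i^k$ for some $k$, it suffices to show that $f_k(T)\to0$ for every $k$.

We have $f_0=0$. Assume that $f_k(T)\to0$, and let $\eta>0$. Apply Definition~\ref{def:da} to each agent, with the others as its adversary, and let $\delta$ be the smallest of the $n$ resulting values. Lowering $\delta$ only shrinks the set of $\delta$-dominated actions, so $\mathbb E D_\delta(T)\le n\eta T$ for large $T$. For such $T$, taking expectations in Lemma~\ref{lem:count} gives
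\[
f_{k+1}(T)\le\frac{f_k(T)}{\delta}+n\eta .
\]
The right side tends to $n\eta$, and $\eta$ was arbitrary, so $f_{k+1}(T)\to0$.
\end{proof}

\subsection{IESPDS Characterization for Bertrand Logit}\label{app:logit}

\begin{proof}[Proof of Lemma~\ref{lem:half}]
The change of variable $x\mapsto\mu(x-c)$ multiplies profits and price differences by $\mu$, and replaces $\alpha$ by $\alpha e^{\mu c}$. So we may assume that $c=0$ and $\mu=1$, provided that we allow negative prices. Put
\[
Z=e^{p-y}+\alpha e^{p},\qquad Z^*=1+\alpha e^{p^*}.
\]
Equation \eqref{eq:nash} reads $p^*=1+1/Z^*$, so $0<p^*\le2$. If $p>p^*$, then $h<0$ and $y\le p$, so $Z\ge Z^*$. If $p<p^*$, then $h>0$ and $y\ge p$, so $Z\le Z^*$. In both cases $h(1+1/Z)\ge p^*h$.

The gain from the step is
\[
u(p+h,y)-u(p,y)=\frac{p+h}{1+Ze^h}-\frac p{1+Z}
=\frac{Z\,\bigl[h(1+1/Z)-p(e^h-1)\bigr]}{(1+Ze^h)(1+Z)} .
\]
The inequality $e^{-h}\ge1-h$ rearranges to $h\ge(1-h)(e^h-1)$. The bracket is therefore at least
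\[
p^*h-p(e^h-1)\ \ge\ (e^h-1)\,(p^*-p-p^*h).
\]
Now $p^*-p$ has the sign of $h$, and $|p^*h|\le2|h|<|p^*-p|$. So both factors on the right have the sign of $h$, and the gain is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:logit}]
By symmetry the two sellers have the same set $S$ of surviving prices. Let $p\in S$ be farthest from $p^*$, and suppose that $|p-p^*|>2\epsilon$. The range of the grid contains $p^*$, so $p$ has a grid neighbor $p+h$ in the direction of $p^*$, and $|h|\le\epsilon<|p-p^*|/2$. By Lemma~\ref{lem:half}, $p+h$ dominates $p$ on $S$.

Among the grid prices that dominate $p$ on $S$, choose $q$ with the largest $u(q,p)$. Then $q$ survives, since a price that removed $q$ would also dominate $p$ on $S$ and would earn more against $p$. So one member of $S$ dominates another on $S$, which is impossible once the elimination has stopped.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
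By Theorem~\ref{thm:logit}, each of the finitely many grid prices $p$ with $|p-p^*|>2\epsilon$ is removed. By Theorem~\ref{thm:main}, the probability of playing each of them tends to $0$.
\end{proof}

\begin{remark}[Tightness of the Constant]
No constant smaller than $2$ works for all $\epsilon$ in Theorem~\ref{thm:logit}. Take $\alpha=c=0$ and $\mu=1$, so that $p^*=2$, and use the grid $\{0,\epsilon,2\epsilon\}$ with $\epsilon\ge1$. Against $2\epsilon$, the price $2\epsilon$ earns $\epsilon$ and the other two prices earn less. So $2\epsilon$ survives, at distance $(2-2/\epsilon)\,\epsilon$ from $p^*$.
\end{remark}

\end{document}
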